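\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\body}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\sq}{\sqsubseteq}

\begin{document}

\title{On dense $G_\delta$-subspaces of pseudocomplete spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54E52; Secondary 54C35, 54G20, 91A44}
\keywords{Pseudocomplete space, Todd complete space, Choquet game, function space}

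\begin{abstract}
We construct in ZFC a pseudocomplete Tychonoff space with a dense $G_\delta$-subspace that is not pseudocomplete. This solves a problem of Aarts and Lutzer. The subspace is $\alpha$-favorable and complete in the sense of Todd, so it also answers Todd's question whether his notion of pseudocompleteness coincides with that of Oxtoby. Both spaces lie in a function space of the form $C_k'(L,S)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The subject of this paper is an old question on the behavior of Oxtoby's pseudocompleteness under passing to subspaces. All spaces are assumed to be Tychonoff.

A family $\mathcal B$ of subsets of a space is called
\begin{itemize}
\item a {\em pseudobase} if its members have non-empty interiors and every non-empty open set contains a member of $\mathcal B$;
\item a {\em $\pi$-base} if it is a pseudobase consisting of open sets.
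\end{itemize}
A sequence $(\mathcal B_n)_{n\in\w}$ of such families is {\em complete} if $\bigcap_{n}B_n\ne\emptyset$ whenever $B_n\in\mathcal B_n$ and $\cl B_{n+1}\subseteq\operatorname{int}B_n$ for all $n$. A space is called
\begin{itemize}
\item {\em pseudocomplete} if it has a complete sequence of $\pi$-bases \cite{Ox};
\item {\em Todd complete} if it has a complete sequence of pseudobases \cite{Todd}, \cite{DS};
\item {\em $\alpha$-favorable} if to every non-empty open set $U$ one can assign a non-empty open set $\tau(U)\subseteq U$ so that $\bigcap_nU_n\neq\emptyset$ whenever $U_{n+1}\subseteq\tau(U_n)$ for all $n$.
\end{itemize}

Pseudocomplete spaces form a productive class of Baire spaces that includes all \v Cech-complete and all pseudocompact spaces. Both the Baire property and \v Cech-completeness pass to dense $G_\delta$-subspaces. The corresponding question for pseudocompleteness goes back to the papers \cite{AL1}, \cite{AL2} of 1973--74.

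\begin{problem}[Aarts, Lutzer]\label{p:AL}
Is every dense $G_\delta$-subspace of a pseudocomplete space pseudocomplete?
\end{problem}

A related question was raised in 1981, see \cite[Question 6.3]{Todd} and \cite[\S2]{DS}.

\begin{problem}[Todd]\label{p:T}
Is every Todd complete space pseudocomplete?
\end{problem}

For metrizable spaces both answers are affirmative, since each of the two properties is then equivalent to having a dense completely metrizable subspace, see \cite{AL1} and \cite[Theorem 4.1]{DS}. For function spaces $C_p(X)$ and for several classes of topological groups, pseudocompleteness was characterized by Tkachuk \cite{Tk} and by Dorantes-Aldama and Shakhmatov \cite{DS}. As far as we know, both problems have remained open in general.

The usual way to show that a space is not pseudocomplete is to defeat all stationary strategies in the Choquet game, as in the example of Debs \cite{Debs}. This cannot work here. Galvin and Telg\'arsky \cite{GT} showed that a winning strategy depending on the last move and the number of the inning can be made stationary. It follows that any counterexample to Problem~\ref{p:AL} or \ref{p:T} is $\alpha$-favorable.

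Our main result needs no additional set-theoretic assumptions.

\begin{theorem}\label{t:main}
There is a zero-dimensional pseudocomplete space $X$ with a dense $G_\delta$-subspace $Y$ which is $\alpha$-favorable and Todd complete, but not pseudocomplete.
\end{theorem}

\begin{corollary}
Problems~\ref{p:AL} and \ref{p:T} have negative answers.
\end{corollary}

Our example lies in one of the spaces $C_k'(L,S)$ studied by Banakh and Wang \cite{BW}. Here $S$ has a distinguished point $*$, and $C_k'(L,S)$ consists of the continuous functions $L\to S$ that send all non-isolated points to $*$, with the compact-open topology. Two ideas from that paper have analogues in our proof. The first is to win the Choquet game coordinatewise: once a coordinate has entered the support, it is advanced in every later inning \cite[Lemmas 4.3 and 5.2]{BW}. The second, which has its origin in \cite{GMa}, is to arrange countably many answers of the opponent along a tree and to diagonalize the resulting moving off families \cite[Lemma 2.3 and Theorem 2.4]{BW}.

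In our construction each isolated point of $L$ is itself such a tree, and its coordinate controls countably many earlier ones. A diagonalization thus becomes a single open set. We borrow from forcing the idea of letting elementary submodels enter conditions, due to Todor\v cevi\'c \cite{Tod}. Lemma~\ref{l:trace} is a form of strong genericity in the sense of Mitchell \cite{Mit}.

The spaces $X$ and $Y$ are defined in Section~\ref{s:def}, and their basic open sets are studied in Section~\ref{s:base}. In Section~\ref{s:compl} we establish their completeness properties. Sections~\ref{s:mod} and \ref{s:off} prepare the diagonalization, which is carried out in Section~\ref{s:diag} and applied in Section~\ref{s:final}. Together they give the following more precise form of Theorem~\ref{t:main}.

\begin{theorem}\label{t:all}
There are a space $L$ of cardinality at most $\mathfrak c$ with one non-isolated point, a pointed zero-dimensional compact metrizable space $S$, and subspaces $Y\subseteq X\subseteq C_k'(L,S)$ such that
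\begin{enumerate}
\item $Y$ is a dense $G_\delta$-set in $X$;
\item $Y$ is $\alpha$-favorable and Todd complete;
\item $X$ is pseudocomplete;
\item $Y$ is not pseudocomplete.
\end{enumerate}
\end{theorem}

For (1) see the end of Section~\ref{s:def}. Items (2)--(4) are Theorems~\ref{t:Y}, \ref{t:X} and \ref{t:not}.

\section{Codes, conditions, and the function spaces $X$ and $Y$}\label{s:def}

Let $T=\w^{<\w}$ be the tree of finite sequences, ordered by inclusion. The {\em children} of a node $s\in T$ are the nodes $s^\frown i$, $i\in\w$. The {\em norm} of $s$ is $\|s\|=\sum_{n\in\dom s}(s(n)+1)$. It increases strictly along branches, and only finitely many nodes have a given norm.

Give $S=T\cup\w^\w\cup\{*\}$ the topology generated by the sets $\{x\in T\cup\w^\w:s\subseteq x\}$, $s\in T$, and their complements. This space is compact, metrizable and zero-dimensional. The point $*$ is isolated, and any sequence $x_i\supseteq s^\frown i$ converges to $s$. Put $\|*\|=-1$ and $\|\xi\|=\infty$ for $\xi\in\w^\w$.

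We shall construct a set $\Lambda$ of {\em codes} with a distinguished element $o$. Points of the compact space $S^\Lambda$ are identified with partial functions from $\Lambda$ to $T\cup\w^\w$, the value $*$ meaning ``undefined''. A bar always denotes closure in $S^\Lambda$. Restriction to a set of coordinates is continuous and hence commutes with closure. We write
\begin{itemize}
\item $p\sq q$ ($q$ {\em extends} $p$) if $\dom p\subseteq\dom q$ and $p(v)\subseteq q(v)$ for all $v\in\dom p$;
\item $p\ll q$ if $\dom p\subseteq\dom q$ and $p(v)\subsetneq q(v)$ for all $v\in\dom p$.
\end{itemize}
The supremum of a $\sq$-increasing sequence is its coordinatewise union. A point $z$ is {\em rational} if $z(o)\in T$. For $w\in\Lambda$, $t\in T$ and non-empty $E\subseteq S^\Lambda$ put
$$Z(w,t)=\{z\in S^\Lambda:z(w)=t\},\qquad h_w(E)=\min\{\|z(w)\|:z\in\ov E\}.$$
A code $w$ {\em occurs} in $E$ if it belongs to the domain of some point of $E$, or equivalently of $\ov E$. The construction will also assign to each code $w$ a countable set $\Lambda(w)$ of codes containing $w$ and $o$.

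\begin{definition}
Let $E,F\subseteq S^\Lambda$ be non-empty and let $w\in\Lambda$. We say that
\begin{itemize}
\item $E$ {\em overtakes $F$ at $w$} if $\|z(w)\|>h_w(F)$ for all $z\in\ov E$ with $w\in\dom z$;
\item $E$ is {\em tame at $w$} if for every $t\in T$ with $\ov E\cap Z(w,t)\neq\emptyset$ there are $v\in\Lambda(w)$ and $t'\in T$ such that $Z(w,t)$ meets the closure of the set of rational points of $\ov E\cap Z(v,t')$;
\item $E$ is {\em tame} if it is tame at every code.
\end{itemize}
\end{definition}

Overtaking is automatic if $h_w(F)=-1$ or if $w$ does not occur in $E$. Tameness at $w$ is preserved by finite unions and depends only on the restriction of $\ov E$ to $\Lambda(w)$.

Now we define, by recursion on $\alpha<\w_1$, the codes $u$ of rank $\rk u=\alpha$, together with finite partial functions $u_s$, $s\in T$, called {\em conditions} of rank $\alpha$. We always put $\Lambda(u)=\bigcup_{s\in T}\dom u_s$. The only code of rank $0$ is $o$, and $o_s=\{(o,s)\}$.

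Let $\alpha>0$. A {\em labelling} is a map $\ell$ from $T$ to the conditions of rank $<\alpha$ such that $\ell(s)\ll\ell(s^\frown i)$ for all $s$ and $i$. For $\xi\in\w^\w$ and $s\in T$ put
$$\ell(\xi)=\sup_n\ell(\xi|n),\qquad \ell[s]=\{\ell(\xi):s\subseteq\xi\in\w^\w\},\qquad \partial\ell[s]=\bigcap_{n\in\w}\ov{\bigcup_{i\ge n}\ell[s^\frown i]}.$$

\begin{definition}
A labelling $\ell$ is {\em admissible} if the following hold at every node $s$.
\begin{itemize}
\item[(A1)] Let $\ell(s)=v_t$, and let $t',t''\supsetneq t$ be nodes with $\|t'\|>\|t''\|$. Then there are nodes $s',s''\supsetneq s$ such that $\|s'\|>\|s''\|$, $\ell(s')(v)=t'$, $\ell(s'')(v)=t''$, and $\ell[s']$ overtakes $\ell[s'']$ at every code of rank $>\rk v$.
\item[(A2)] Every open set that meets $\ell[s]$ contains $\ell[s']$ for some $s'\supseteq s$.
\item[(A3)] The set $\ell[s]$ is tame.
\item[(A4)] Rational points are dense in $\partial\ell[s]$.
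\end{itemize}
\end{definition}

Codes that do not occur in the labels are irrelevant to these requirements. So admissibility makes sense at stage $\alpha$ and does not change later. The codes of rank $\alpha$ are all pairs $u=(\alpha,\ell)$ with $\ell$ admissible, and
$$u_s=\ell(s)\cup\{(u,s)\}.$$
This completes the recursion. Let $\Lambda$ be the set of all codes and $\PP$ the set of all conditions. Both have cardinality at most $\mathfrak c$.

For $\xi\in\w^\w$ put $u_\xi=\sup_nu_{\xi|n}$. For a condition $p=u_s$ we call
\begin{itemize}
\item $u$ the {\em top code} of $p$;
\item the conditions $u_t$ with $t\supsetneq s$ the {\em prolongations} of $p$ (they satisfy $p\ll u_t$);
\item $\body p=\{u_\xi:s\subseteq\xi\in\w^\w\}$ the {\em body} of $p$.
\end{itemize}
Our spaces are
\begin{align*}
Y&=\{\textstyle\sup_np_n:\ p_0\ll p_1\ll\cdots\text{ are conditions}\},\\
X&=Y\cup\{z\in\ov Y: z\text{ is rational and }\dom z\text{ is countable}\}.
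\end{align*}
For $p\in\PP$ let $[p]=\{y\in Y:p\sq y\}$. This set is clopen in $Y$, and $\ov{[p]}=\{z\in\ov Y:p\sq z\}$ is clopen in $\ov Y$.

Denote by $z|_{\le\alpha}$ and $z|_{<\alpha}$ the restrictions of $z$ to the codes of rank $\le\alpha$ and $<\alpha$. Induction on the rank shows that every $y\in\PP\cup Y$ has $o$ in its domain and satisfies
\begin{equation}\label{e:res}
y|_{\le\rk v}=v_{y(v)}\quad\text{for all }v\in\dom y.
\end{equation}
In particular,
\begin{equation}\label{e:body}
[p]|_{\le\rk p}=\body p\subseteq[p].
\end{equation}
Hence $h_w([p])=h_w(\body p)$. We denote this value by $h_w(p)$. It equals $-1$ if $\rk w>\rk p$, and $h_u(u_s)=\|s\|$. For conditions $p',p''$ of equal rank, $[p']$ overtakes $[p'']$ at $w$ if and only if $\body{p'}$ overtakes $\body{p''}$ at $w$. In this case we say that $p'$ overtakes $p''$ at $w$.

By Lemma~\ref{l:cap} below, $\Lambda$ is uncountable. Let $L=\Lambda\cup\{\infty\}$, where the codes are isolated and the neighborhoods of $\infty$ are the co-countable sets containing it. Compact subsets of $L$ are finite, so $C_k'(L,S)$ is the subspace of $S^\Lambda$ formed by the points with countable domain. Thus $Y\subseteq X\subseteq C_k'(L,S)$. Moreover, $Y=X\setminus\bigcup_{t\in T}Z(o,t)$ is a dense $G_\delta$-set in $X$.

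\section{Conditions as a $\pi$-base of the space $Y$}\label{s:base}

We first extend (A1) to all coordinates of a condition.

\begin{lemma}\label{l:lift}
Let $p$ be a condition with top code $u$, and let $v\in\dom p$.
\begin{enumerate}
\item For every node $t''\supsetneq p(v)$, some prolongation $p''$ of $p$ has $p''(v)=t''$. Consequently, $\body p|_{\le\rk v}=\body{v_{p(v)}}$.
\item For any nodes $t',t''\supsetneq p(v)$ with $\|t'\|>\|t''\|$ there are prolongations $p',p''$ of $p$ such that $p'(v)=t'$, $p''(v)=t''$, $\|p'(u)\|>\|p''(u)\|$, and $p'$ overtakes $p''$ at every code of rank $\ge\rk v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\rk u$. If $v=u$, take $p'=u_{t'}$ and $p''=u_{t''}$. Otherwise write $u=(\alpha,\ell)$ and $p=u_s$. Let $x$ be the top code of $q=\ell(s)$.

1. Take a prolongation $q''$ of $q$ with $q''(v)=t''$. By (A1), some prolongation $p''$ of $p$ has $p''(x)=q''(x)$. Then $p''(v)=t''$ by \eqref{e:res}. Repeating this along a branch through $p(v)$ gives the second assertion.

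2. Take prolongations $q',q''$ of $q$ provided by the inductive hypothesis. Apply (A1) to the nodes $q'(x),q''(x)$ to get $s',s''$, and put $p'=u_{s'}$, $p''=u_{s''}$. By (1), their bodies restrict onto $\body{q'}$ and $\body{q''}$. So $p'$ overtakes $p''$ at all $w$ with $\rk v\le\rk w\le\rk x$. It does so at $u$ because $\|s'\|>\|s''\|$, and at all other codes of rank $>\rk x$ by (A1).
\end{proof}

\begin{lemma}\label{l:body}
Let $p=u_s$ be a condition.
\begin{enumerate}
\item Every open set that meets $\body p$ contains the body of a prolongation of $p$.
\item Rational points are dense in the non-empty set $\ov{\body p}\cap Z(u,s)$, and also in $\ov{\body p}$.
\item The set $\body p$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $u=o$ is clear, so let $u=(\alpha,\ell)$. For (1), take a point $u_\xi\in\body p$ of the open set and apply (A2) at a sufficiently long initial segment of $\xi$.

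The set $\ov{\body p}\cap Z(u,s)$ consists of the points $z\cup\{(u,s)\}$ with $z\in\partial\ell[s]$. So the first part of (2) follows from compactness and (A4). The second part follows from (1) and the first part, applied to prolongations of $p$.

By (A3), $\body p$ is tame at all codes other than $u$. If $\ov{\body p}$ meets $Z(u,t)$, then $t\supseteq s$, and the intersection contains a rational point by (2) for $u_t$. So the pair $(u,t)$ is itself a witness of tameness.
\end{proof}

\begin{lemma}\label{l:cap}
For every condition $p=v_t$, the labelling $\ell(s)=v_{t^\frown s}$ is admissible. Hence for every countable $\alpha>\rk p$ there is a condition $p^\alpha\sqsupseteq p$ of rank $\alpha$ with $[p^\alpha]|_{<\alpha}=\body p$.
\end{lemma}

\begin{proof}
Requirement (A1) holds because the norm is additive under concatenation and no code of rank $>\rk v$ occurs in the labels. Since $\ell[s]=\body{v_{t^\frown s}}$ and $\partial\ell[s]=\ov{\ell[s]}\cap Z(v,t^\frown s)$, the other requirements follow from Lemma~\ref{l:body}. Put $p^\alpha=u_\emptyset$ for $u=(\alpha,\ell)$.
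\end{proof}

\begin{lemma}\label{l:pi}
If an open set $O$ meets $[p]$, then $[q]\subseteq O$ for some condition $q\gg p$.
\end{lemma}

\begin{proof}
Take $y\in O\cap[p]$. We may assume that
$$y\in O=\{z:p_1\sq z,\ F\cap\dom z=\emptyset\},$$
where $p_1\gg p$ is a condition and $F$ is a finite set of codes. The point $y|_{\le\rk p_1}$ lies in $O\cap\body{p_1}$. By Lemma~\ref{l:body}(1), $\body{p_2}\subseteq O$ for some prolongation $p_2$ of $p_1$. Put $q=p_2^\alpha$, where $\alpha$ exceeds $\rk p_2$ and the ranks of all codes in $F$.
\end{proof}

\begin{lemma}\label{l:tame}
For every condition $p$, the set $[p]$ is tame and rational points are dense in $\ov{[p]}$.
\end{lemma}

\begin{proof}
The density follows from Lemmas~\ref{l:pi} and \ref{l:body}(2). If $\rk w\le\rk p$, tameness at $w$ follows from \eqref{e:body} and Lemma~\ref{l:body}(3).

Let $\rk w>\rk p$ and $z\in\ov{[p]}\cap Z(w,t)$. By \eqref{e:res}, the point $z|_{\le\rk w}$ lies in $\ov{\body{w_t}}\cap Z(w,t)$, and it extends $p$. By Lemma~\ref{l:body}(2), this set contains a rational point extending $p$. That point belongs to $\ov{[p]}$, so $(w,t)$ is itself a witness of tameness.
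\end{proof}

\section{The completeness properties of the spaces $X$ and $Y$}\label{s:compl}

We say that a condition $q$ {\em improves} a condition $p$ if $[q]\subseteq[p]$ and $h_w(q)>h_w(p)$ for every code $w$ with $h_w(p)\ge0$.

\begin{lemma}\label{l:impr}
For every condition $p$, the union of the sets $[c]$, where $c$ runs over the prolongations of $p$ that improve $p$, is dense in $[p]$.
\end{lemma}

\begin{proof}
Let $u$ be the top code of $p$, and let $q\sqsupseteq p$ be a condition. By Lemma~\ref{l:lift}(2) with $v=o$, the condition $u_{q(u)}$ has prolongations $c,d$ such that $c$ overtakes $d$ at every code. If $h_w(p)\ge0$, then $w$ is in the domain of every point of $\ov{[c]}$, so $h_w(c)>h_w(d)\ge h_w(p)$. Thus $c$ improves $p$. By Lemma~\ref{l:lift}(1), $[c]$ meets $[q]$. In view of Lemma~\ref{l:pi}, this proves the density.
\end{proof}

\begin{lemma}\label{l:win}
If $p_{n+1}$ improves $p_n$ for every $n\in\w$, then $\bigcap_n[p_n]\ne\emptyset$.
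\end{lemma}

\begin{proof}
By compactness there is a point $z\in\bigcap_n\ov{[p_n]}$. Let $u^n$ be the top code of $p_n$. Since $h_{u^n}(p_n)\ge0$, we have $h_{u^n}(p_m)\to\infty$ as $m\to\infty$. Hence $\xi_n=z(u^n)$ belongs to $\w^\w$. Put $y_n=u^n_{\xi_n}\in[p_n]$.

For every $k$, all points of $Y$ near $z$ extend $u^n_{\xi_n|k}$, by \eqref{e:res}. So $y_n\sq z$. Since $y_{n+1}\in[p_n]$, it follows that $y_{n+1}(u^n)=\xi_n$, and therefore $y_n\sq y_{n+1}$. Now choose recursively conditions $q_n=u^n_{\xi_n|k_n}$ with $p_n\sq q_n\ll q_{n+1}$. Their supremum lies in every $[p_n]$.
\end{proof}

\begin{theorem}\label{t:Y}
The space $Y$ is $\alpha$-favorable and Todd complete.
\end{theorem}

\begin{proof}
For each condition $p$ fix a condition $c_p$ improving $p$. Every $q$ with $[q]\subseteq[c_p]$ also improves $p$. Given a non-empty open $U\subseteq Y$, choose $p$ with $[p]\subseteq U$ and put $\tau(U)=[c_p]$. By Lemma~\ref{l:win}, $\tau$ witnesses that $Y$ is $\alpha$-favorable.

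The sets $B_p=[c_p]\cup\body p\subseteq[p]$ form a pseudobase of $Y$. By Lemmas~\ref{l:cap} and \ref{l:pi}, $\body p$ has empty interior in $Y$. Since $[c_p]$ is clopen, it is the interior of $B_p$. If $B_q\subseteq[c_p]$, then $\body q\subseteq[c_p]$, and so $[q]\subseteq[c_p]\subseteq B_p$ by \eqref{e:body}. By Lemma~\ref{l:win}, the constant sequence formed by this pseudobase is complete.
\end{proof}

The purpose of tameness is to let the rational points detect a failure to improve.

\begin{theorem}\label{t:X}
The space $X$ is pseudocomplete.
\end{theorem}

\begin{proof}
Let $p$ be a condition with top code $u$. Enumerate as $(c_i)_{i\in\w}$ the prolongations of $p$ that improve $p$. Enumerate as $(Z_n)_{n\in\w}$ the sets $Z(v,t)$ with $t\in T$ and $v\in\bigcup_{w\in\Lambda(u)}\Lambda(w)$. The set
$$G_p=X\cap\bigcup_{i\in\w}\Big(\ov{[c_i]}\setminus\bigcup_{n<i}Z_n\Big)$$
is open in $X$. It contains every $[c_i]$, because $Y$ misses the sets $Z_n$. By Lemma~\ref{l:impr}, $\cl_XG_p=X\cap\ov{[p]}$. By Lemma~\ref{l:pi}, the sets $G_p$ form a $\pi$-base of $X$.

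We claim that $q$ improves $p$ whenever $\cl_XG_q\subseteq G_p$. Clearly $[q]\subseteq[p]$. Suppose that $h_w(q)=h_w(p)\ge0$ for some code $w$. Then $w\in\Lambda(u)$, and $h_w(p)$ is finite, being less than $h_w(c_0)$. So $\ov{\body q}$ meets $Z(w,t)$ for some node $t$ with $\|t\|=h_w(p)$.

By the tameness of $\body q$, there is $n$ such that $Z(w,t)$ meets $\ov D$, where $D$ is the set of rational points of $\ov{\body q}\cap Z_n$. Points of $\ov{\body q}$ have countable domains, so $D\subseteq X\cap\ov{[q]}\subseteq G_p$. Since $D\subseteq Z_n$, it follows that $\ov D\subseteq\bigcup_{i\le n}\ov{[c_i]}$. But this union misses $Z(w,t)$, because $h_w(c_i)>\|t\|$ for all $i$. This contradiction proves the claim.

If $\cl_XG_{p_{n+1}}\subseteq G_{p_n}$ for all $n$, then $\bigcap_nG_{p_n}\supseteq\bigcap_n[p_{n+1}]\neq\emptyset$ by the claim and Lemma~\ref{l:win}.
\end{proof}

\section{Codes of elementary submodels}\label{s:mod}

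Fix a sufficiently large regular cardinal $\theta$. By a {\em model} we mean a countable elementary submodel $N$ of $H(\theta)$ with $\Lambda,\PP,Y\in N$. If a condition $p$ belongs to $N$, then so do its prolongations and all codes occurring in $\body p$. Their ranks are less than the ordinal $\delta_N=N\cap\w_1$.

We write $z|_N$ for the restriction of $z$ to $\Lambda\cap N$. A set is {\em $N$-basic} if it is a finite Boolean combination of sets $\{z:w\in\dom z,\ s\subseteq z(w)\}$ with $w\in\Lambda\cap N$ and $s\in T$. Such sets are clopen and belong to $N$. So Lemma~\ref{l:pi} and elementarity give the following.

\begin{lemma}\label{l:elem}
Let $N$ be a model and $a\in\PP\cap N$. Every $N$-basic set that meets $[a]$ contains $[a']$ for some condition $a'\gg a$ in $N$. Consequently, if $E\subseteq\ov{[a]}$ meets $\ov{[a']}$ for all conditions $a'\gg a$ in $N$, then $\ov E|_N=\ov{[a]}|_N$.
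\end{lemma}

The next criterion will be used twice.

\begin{lemma}\label{l:rich}
Let $\ell$ be a labelling, $N_0\subseteq N_1\subseteq\cdots$ be models, and $R_0\subseteq R_1\subseteq\cdots$ be finite sets of nodes, closed under initial segments, with union $T$. Suppose that for all $k\in\w$ and $s\in R_k$ we have a condition $e_k(s)\in N_k$ such that
\begin{itemize}
\item[(a)] $e_k(s)=\ell(s)$ if $k$ is the least number with $s\in R_k$;
\item[(b)] the label of every child of $s$ outside $R_k$ extends $e_k(s)$;
\item[(c)] every condition $a\gg e_k(s)$ in $N_k$ is extended by the labels of infinitely many children of $s$.
\end{itemize}
Then $\ell$ satisfies \textup{(A2)--(A4)}, and for all $s\in R_k$ we have
\begin{equation}\label{e:star}
\ov{\ell[s]}\big|_{N_k}=\bigcup\big\{\ov{[e_k(x)]}\big|_{N_k}:s\subseteq x\in R_k\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in R_k$ let $B(x)$ be the set of points $\ell(\xi)$ such that $x$ is the last node of $R_k$ on the branch $\xi$. By (b), (c) and Lemma~\ref{l:elem}, $\ov{B(x)}|_{N_k}=\ov{[e_k(x)]}|_{N_k}$. This gives \eqref{e:star}.

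By (a), all codes occurring in the labels belong to $\bigcup_kN_k$. Hence (A3) follows from \eqref{e:star} and Lemma~\ref{l:tame}. Also, in (A2) and (A4) it suffices to consider open sets that are $N_k$-basic for some $k$.

Let an $N_k$-basic set $O$ contain $\ell(\xi)$, where $\xi\supseteq s$. Take a node $x\notin R_k$ with $s\subseteq x\subseteq\xi$, and the least $j$ with $x\in R_j$. Then $O$ is $N_j$-basic and meets $[\ell(x)]=[e_j(x)]$. By Lemma~\ref{l:elem} and (c), $\ell[x']\subseteq O$ for some child $x'$ of $x$. This proves (A2).

Finally, let $s\in R_k$. By (b), (c), compactness and Lemma~\ref{l:elem}, $\partial\ell[s]|_{N_k}=\ov{[e_k(s)]}|_{N_k}$. Since $o\in N_k$, (A4) follows from Lemma~\ref{l:tame}.
\end{proof}

For a model $N$ define a labelling $\ell_N$ as follows. Put $\ell_N(\emptyset)=o_\emptyset$, and let $(\ell_N(s^\frown i))_{i\in\w}$ list all conditions $a\gg\ell_N(s)$ in $N$, each infinitely often.

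\begin{lemma}
The labelling $\ell_N$ is admissible.
\end{lemma}

\begin{proof}
Lemma~\ref{l:rich} with $N_k=N$ and $e_k(s)=\ell_N(s)$ gives (A2)--(A4). For (A1), take children $s',s''$ of $s$ with labels $v_{t'},v_{t''}$ and $\|s'\|>\|s''\|$. Since $\body{v_{t''}}\subseteq\ell_N[s'']$, we have $h_w(\ell_N[s''])=-1$ whenever $\rk w>\rk v$.
\end{proof}

Thus $A_N=(\delta_N,\ell_N)$ is a code. If $p$ is a condition with $A_N\in\dom p$, its {\em $N$-trace} is
$$\tr_N(p)=p|_{<\delta_N}=\ell_N(p(A_N))\in\PP\cap N.$$
Whenever we speak of the $N$-trace of $p$, it is understood that $A_N\in\dom p$.

\begin{lemma}\label{l:trace}
Let $a',a''\gg\tr_N(p)$ be conditions in $N$. Then $p$ has prolongations $p',p''$ with $N$-traces $a',a''$ such that $p'$ overtakes $p''$ at every code outside $N$.
\end{lemma}

\begin{proof}
Choose children $t',t''$ of $p(A_N)$ with $\ell_N$-labels $a',a''$ and $\|t'\|>\|t''\|$. Lemma~\ref{l:lift}(2) with $v=A_N$ gives $p',p''$ and handles all codes of rank $\ge\delta_N$. By \eqref{e:res}, the codes of smaller rank outside $N$ do not occur in $[p]$.
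\end{proof}

\section{Open sets moving off a model}\label{s:off}

\begin{definition}
Let $N$ be a model and $a\in\PP\cap N$. A set $E\subseteq Y$ {\em moves off $N$ above $a$} if for every condition $a'\gg a$ in $N$ the set of numbers
$$\{y(A_N)(0):y\in E\cap[a'],\ A_N\in\dom y\}$$
is infinite. We say that $E$ {\em moves off $N$} if this holds for some $a\in\PP\cap N$.
\end{definition}

The property persists when $a$ is replaced by an extension in $N$. We now show that inside an open set it can be witnessed by a single condition.

\begin{lemma}\label{l:mix}
Let an open set $P\subseteq Y$ move off $N$ above $a$, and let $e$ be a condition with $\tr_N(e)=a$ and $[e]\subseteq P$. Then there is a condition $m\sqsupseteq a$ such that $[m]\subseteq P$ and $[m]$ moves off $N$ above $a$.
\end{lemma}

\begin{proof}
Write $A=A_N$. For every condition $a'\gg a$ in $N$ and every $n\in\w$, use Lemma~\ref{l:pi} to choose a condition $q\sqsupseteq a'$ with $[q]\subseteq P$, $A\in\dom q$ and $q(A)(0)\ge n$. Let $Q$ be the countable set of chosen conditions. The compact set $H=\ov{\bigcup_{q\in Q}\body q}$ is metrizable, since only countably many codes occur in it.

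By compactness, $H\cap Z(A,\emptyset)$ meets $\ov{[a']}$ for every $a'\gg a$ in $N$. By Lemma~\ref{l:elem}, restriction to $N$ maps this set onto $F=\ov{[a]}|_N$. Take a minimal closed set $H_0\subseteq H\cap Z(A,\emptyset)$ that is mapped onto $F$. By minimality, every non-empty open subset of $H_0$ contains the full preimage in $H_0$ of a non-empty open subset of $F$. So rational points are dense in $H_0$, by Lemma~\ref{l:tame}.

Choose conditions $q_i\gg a$, $i\in\w$, as follows.
\begin{itemize}
\item The $q_i$ with even $i$ list all prolongations of $e$, each infinitely often.
\item Let the points $z_i$, for odd $i$, list a dense subset of $H_0$, each point infinitely often. By Lemma~\ref{l:body}(1), choose a prolongation $q_i$ of a member of $Q$ whose body lies within distance $1/i$ of $z_i$, for a fixed metric on $H$.
\end{itemize}
Put $\ell(\emptyset)=a$. If $q_i=v_t$, put $\ell(i^\frown s)=v_{t^\frown s}$ for all $s\in T$. By Lemma~\ref{l:cap}, (A1)--(A4) hold at all non-empty nodes. This also gives (A2) at the root. Requirement (A1) at the root follows from Lemma~\ref{l:lift}(2), applied to $e$ and the top code of $a$, since each prolongation of $e$ is listed infinitely often. Next,
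$$\partial\ell[\emptyset]=\ov{\body e}\cup H_0,\qquad \ov{\ell[\emptyset]}=\ov{\body e}\cup H_0\cup\bigcup_{i\text{ odd}}\ov{\body{q_i}}.$$
The first equality and Lemma~\ref{l:body}(2) give (A4).

It remains to check (A3) at the root. Since $\ov{\ell[\emptyset]}|_N=\ov{[a]}|_N$, tameness at codes in $N$ follows from Lemma~\ref{l:tame}. Let $w\notin N$, and suppose that $Z(w,t)$ meets $\ov{\ell[\emptyset]}$. If it meets $\ov{\body e}$ or some $\ov{\body{q_i}}$, use the tameness of that body. Otherwise it meets $H_0$, so some condition has both $w$ and $A$ in its domain. As $w\notin N$, \eqref{e:res} gives $\rk w\ge\rk A$ and $A\in\Lambda(w)$. Then $(A,\emptyset)$ is the required witness, because rational points are dense in $H_0\subseteq Z(A,\emptyset)$.

So $u=(\alpha,\ell)$ is a code for a sufficiently large $\alpha<\w_1$. Put $m=u_\emptyset$. Then $[m]\subseteq\bigcup_i[q_i]\subseteq P$. For every $a'\gg a$ in $N$, some point of $H_0$ extends $a'$. It is the limit of a sequence of points of $\ell[\emptyset]\cap[a']$, along which $y(A)(0)$ tends to infinity. Each of these points extends to a point of $[m]$. Hence $[m]$ moves off $N$ above $a$.
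\end{proof}

\section{The diagonalization of moving off sets}\label{s:diag}

The following lemma merges countably many open sets into one open set $U$, so that any move made inside $U$ is a legal answer to one of them.

\begin{lemma}\label{l:diag}
Let $\mathcal S$ be a set of models such that every finite subset of $H(\theta)$ is contained in a member of $\mathcal S$, and let $r$ be a condition. Suppose that for each $N\in\mathcal S$ we have an open set $P_N\subseteq Y$ moving off $N$ above $r$, and a condition $b_N$ with $\tr_N(b_N)=r$ and $[b_N]\subseteq P_N$.

Then there is a non-empty open set $U\subseteq Y$ with the following property: for every non-empty open $V\subseteq U$ there is $N\in\mathcal S$ such that $\cl_YV\subseteq P_N$ and $V$ moves off $N$.
\end{lemma}

\begin{proof}
We construct a labelling $\ell$, models $N_k\in\mathcal S$, finite trees $R_k$ and conditions $e_k(s)\sqsupseteq\ell(s)$ as in Lemma~\ref{l:rich}. Some pairs $(s',s'')$ of children of a common node, with $\|s'\|>\|s''\|$, will be added together and called {\em marked}. Each node will belong to at most one marked pair.

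Start with any $N_0\in\mathcal S$, with $R_0=\{\emptyset\}$, and with a prolongation $\ell(\emptyset)=e_0(\emptyset)$ of $r$. Stage $k$ has two steps. In both of them we write $b=b_{N_k}$.

\smallskip
{\em Step 1: updating the old nodes.} For $s\in R_k$ we define a condition $\varphi_k(s)$, equal to $b$ or to a prolongation of $b$, and a prolongation $e_{k+1}(s)$ of $\varphi_k(s)$, so that
\begin{equation}\label{e:phi}
\tr_{N_k}(\varphi_k(s))\ll\ell(s),\qquad \tr_{N_k}(e_{k+1}(s))=e_k(s),\qquad \varphi_k(s)\sq\varphi_k(x)\ \text{ for }s\subseteq x\in R_k.
\end{equation}
Put $\varphi_k(\emptyset)=b$, and suppose that $\varphi_k(s)$ is defined. For each marked pair $(s',s'')$ of children of $s$ in $R_k$, apply Lemma~\ref{l:trace} to $p=\varphi_k(s)$, $a'=\ell(s)$ and $a''=e_k(s'')$. Denote the resulting prolongations by $\varphi_k(s')$ and $e_{k+1}(s'')$. Thus
\begin{equation}\label{e:over}
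\varphi_k(s')\text{ overtakes }e_{k+1}(s'')\text{ at every code outside }N_k.
\end{equation}
For each child $x\in R_k$ of $s$ that is not the first member of a marked pair, put $\varphi_k(x)=\varphi_k(s)$. Once $\varphi_k$ is defined on $R_k$, choose the remaining conditions $e_{k+1}(s)$ by Lemma~\ref{l:trace}.

\smallskip
{\em Step 2: adding new nodes.} We treat one task of the following three kinds. All nodes at which the task asks for new children must belong to $R_k$. New children of a node always receive the least unused indices.
\begin{itemize}
\item[(I)] The task is a triple $(s,j,a)$, where $j\le k$, $s\in R_j$, and $a\gg e_j(s)$ is a condition in $N_j$. Put $a_j=a$. For $i=j,\dots,k$, use \eqref{e:phi} and Lemma~\ref{l:trace} to choose a prolongation $a_{i+1}$ of $e_{i+1}(s)$ with $N_i$-trace $a_i$. Add a child of $s$ with label $a_{k+1}\sqsupseteq a$.
\item[(II)] The task is a triple $(s,t',t'')$ as in (A1), where $\ell(s)=v_t$. By \eqref{e:phi}, $e_{k+1}(s)(v)=t$. Apply Lemma~\ref{l:lift}(2) to $e_{k+1}(s)$, $v$, $t'$, $t''$. Add a marked pair $(s',s'')$ of children of $s$, labelled by the resulting prolongations $p',p''$.
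\item[(III)] The task consists of a node $\sigma$ and of nodes $\rho_x\supseteq x$, one for each $x\in T$ with $\|x\|<\|\sigma\|$. Take a prolongation $a$ of $e_k(\sigma)$. By Lemma~\ref{l:trace}, $b$ has a prolongation with $N_k$-trace $a$. So Lemma~\ref{l:mix} gives $m\sqsupseteq a$ such that $[m]\subseteq P_{N_k}$ and $[m]$ moves off $N_k$ above $a$. Add a child $\sigma^*$ of $\sigma$ with label $m$. Also add to each $\rho_x$ a child, called a {\em hole}, with label $p^\alpha$, where $p$ is a prolongation of $e_k(\rho_x)$ and $\alpha>\rk b$.
\end{itemize}
In (III) we have $p\in N_k$. So, by Lemma~\ref{l:cap},
\begin{equation}\label{e:hole}
\text{no code $w\notin N_k$ with $\rk w\le\rk b_{N_k}$ occurs in $[\ell(\eta)]$ for a hole $\eta$ of stage $k$.}
\end{equation}
Let $R_{k+1}$ consist of $R_k$ and the new nodes, and put $e_{k+1}(x)=\ell(x)$ for each new node $x$. Choose $N_{k+1}\in\mathcal S$ having $N_k$ and all $e_{k+1}(x)$, $x\in R_{k+1}$, as elements.

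Only countably many tasks become available at each stage, so we can arrange that each of them is treated infinitely often. Tasks (I) then ensure that $\bigcup_kR_k=T$ and that (c) of Lemma~\ref{l:rich} holds. Every child of $s$ added at stage $k$ has a label $\gg e_k(s)$, and the conditions $e_k(s)$ increase with $k$. So $\ell$ is a labelling satisfying (a)--(c). Hence it satisfies (A2)--(A4) and \eqref{e:star}.

\smallskip
{\em Verification of \textup{(A1)}.} Let a marked pair $(s',s'')$ be added at stage $k$ for the task $(s,t',t'')$, where $\ell(s)=v_t$. Let $\rk w>\rk v$. We must show that $\ell[s']$ overtakes $\ell[s'']$ at $w$. We may assume that $h_w(\ell[s''])\ge0$, so $w\in\bigcup_jN_j$. If $w\in N_{k+1}$, the assertion follows from \eqref{e:star} for $N_{k+1}$ and the choice of the labels in (II).

Now let $w\in N_{j+1}\setminus N_j$, where $j>k$. Then $s',s''\in R_j$, and \eqref{e:star} gives
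\begin{equation}\label{e:min}
0\le h_w(\ell[s''])\le h_w(e_{j+1}(x))\quad\text{whenever }s''\subseteq x\in R_{j+1}.
\end{equation}
Taking $x=s''$, we see that $\rk w\le\rk b_{N_j}$. By \eqref{e:hole} and \eqref{e:min}, no hole of stage $j$ extends $s''$. If stage $j$ treats a task (III), it follows that $\|s''\|\ge\|\sigma\|$. Then $\|s'\|>\|\sigma\|$, so the new child $\sigma^*$ of $\sigma$ does not extend $s'$.

Thus, whatever the task of stage $j$, every $x\in R_{j+1}$ extending $s'$ either is a hole of stage $j$ or satisfies $\varphi_j(s')\sq e_{j+1}(x)$. Let $z\in\ov{\ell[s']}$ and $w\in\dom z$. By \eqref{e:star} and \eqref{e:hole}, $z(w)$ is the $w$-th coordinate of a point of $\ov{[\varphi_j(s')]}$. By \eqref{e:over} and \eqref{e:min},
$$\|z(w)\|>h_w(e_{j+1}(s''))\ge h_w(\ell[s'']).$$
This proves (A1). Hence $u=(\beta,\ell)$ is a code for a sufficiently large $\beta<\w_1$.

\smallskip
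{\em The set $U=[u_\emptyset]$ is as required.} Let $V\subseteq U$ be non-empty and open. Call a node $x$ {\em full} if $V$ meets $[u_\rho]$ for every node $\rho\supseteq x$. By Lemma~\ref{l:pi}, $V$ contains a set $[q]$ with $u\in\dom q$. By Lemma~\ref{l:lift}(1), the node $q(u)$ is full.

Let $\sigma$ be a full node of least norm. For each $x$ with $\|x\|<\|\sigma\|$ choose $\rho_x\supseteq x$ with $V\cap[u_{\rho_x}]=\emptyset$. These nodes form a task (III). Fix a stage $k$ that treats it, with the corresponding $a$, $m$ and $\sigma^*$. Put $N=N_k$.

The set $W=U\setminus\bigcup_x[u_{\rho_x}]$ is clopen in $Y$ and contains $V$. If $y\in W$, then the branch $y(u)$ passes through no hole of stage $k$. So its last node in $R_{k+1}$ either belongs to $R_k$ or equals $\sigma^*$. Accordingly, $y$ extends $b_N$ or $m$. Therefore
$$\cl_YV\subseteq W\subseteq[b_N]\cup[m]\subseteq P_N.$$

Finally, let $a'\gg a$ be a condition in $N$. For infinitely many $i$, the set $[m]$ meets
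$$O_i=\{z:a'\sq z,\ A_N\in\dom z,\ z(A_N)(0)=i\}.$$
This set is $N_{k+1}$-basic, since $A_N\in\dom e_{k+1}(\emptyset)\subseteq N_{k+1}$. Recall that $m=e_{k+1}(\sigma^*)$. For each such $i$, Lemma~\ref{l:elem} and (c) give a child $s$ of $\sigma^*$ with $[u_s]\subseteq O_i$. As $\sigma$ is full, $V$ meets $O_i$. So $V$ moves off $N$ above $a$.
\end{proof}

\section{The failure of pseudocompleteness in the space $Y$}\label{s:final}

The models form a closed unbounded subset of $[H(\theta)]^{\w}$. We use two standard facts about subsets of $[H(\theta)]^{\w}$, see \cite[Theorems 8.22 and 8.24]{Jech}:
\begin{itemize}
\item a countable union of non-stationary sets is non-stationary;
\item if $\mathcal S$ is stationary and $f(N)\in N$ for all $N\in\mathcal S$, then $f$ is constant on a stationary subset of $\mathcal S$.
\end{itemize}

\begin{lemma}\label{l:step}
Let $\mathcal B$ be a $\pi$-base of $Y$ and $\mathcal S$ be a set of models. For each $N\in\mathcal S$ let $P_N\subseteq Y$ be an open set moving off $N$. Then for all $N\in\mathcal S$ outside a non-stationary set there is $V\in\mathcal B$ such that $\cl_YV\subseteq P_N$ and $V$ moves off $N$.
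\end{lemma}

\begin{proof}
Suppose that the set $\mathcal S'$ of exceptional models is stationary. For $N\in\mathcal S'$ let $P_N$ move off $N$ above $a_N$. By Lemma~\ref{l:pi}, there is a condition $b_N\sqsupseteq a_N$ with $A_N\in\dom b_N$ and $[b_N]\subseteq P_N$. Its trace $r_N=\tr_N(b_N)\in N$ extends $a_N$, so $P_N$ moves off $N$ above $r_N$.

The map $N\mapsto r_N$ is constant on a stationary set $\mathcal S''\subseteq\mathcal S'$. Apply Lemma~\ref{l:diag} to $\mathcal S''$, and choose $V\in\mathcal B$ inside the resulting set $U$. Then $V$ shows that some $N\in\mathcal S''$ is not exceptional, a contradiction.
\end{proof}

\begin{theorem}\label{t:not}
The space $Y$ is not pseudocomplete.
\end{theorem}

\begin{proof}
Let $(\mathcal B_n)_{n\in\w}$ be any sequence of $\pi$-bases of $Y$. For a model $N$ and $n\in\w$ consider the open set
$$E_n^N=\{y\in Y:A_N\in\dom y,\ y(A_N)(0)\ge n\}.$$
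If a set $P$ moves off $N$, then so does $P\cap E^N_n$. By the definition of $\ell_N$, the set $B^N_{-1}=Y$ moves off $N$ above $o_\emptyset$.

Applying Lemma~\ref{l:step} recursively, we obtain sets of models $\mathcal S_0\supseteq\mathcal S_1\supseteq\cdots$ with non-stationary complements, and sets $B_n^N\in\mathcal B_n$ for $N\in\mathcal S_n$, such that $B^N_n$ moves off $N$ and
$$\cl_YB^N_n\subseteq B^N_{n-1}\cap E^N_n.$$
There is a model $N\in\bigcap_n\mathcal S_n$. For this model $\bigcap_nB_n^N\subseteq\bigcap_nE^N_n=\emptyset$. So the sequence $(\mathcal B_n)_{n\in\w}$ is not complete.
\end{proof}

This finishes the proof of Theorems~\ref{t:all} and \ref{t:main}.

\end{document}
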